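\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\C{\mathbb C}\def\R{\mathbb R}\def\T{\mathbb T}\def\D{\mathbb D}
\def\la{\langle}\def\ra{\rangle}\def\vare{\varepsilon}
\def\bp{\noindent{\sc Proof: }}
\def\ep{\hfill$\Box$\par\vskip5pt}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title{The Krzy\.z Problem with a Prescribed Constant Term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Abstract: Let $K_n(t)$ be the largest modulus of the $n^{\rm th}$ Taylor coefficient of a holomorphic map $f$ of the disk into the punctured disk with $|f(0)|=e^{-t}$. We prove that $K_n(t)=2te^{-t}$ precisely when $t\le t_n$, where $t_n\ge1$ and $t_n-1\sim3(4\pi^2n)^{-1/3}$. We also find the asymptotic size of $2/e-K_n(t)$, uniformly for $1<t\le2n$. This sharpens the Krzy\.z inequality at every value of $|f(0)|$ other than $1/e$.

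\section{Introduction}

Write $\Omega$ for the class of holomorphic functions on the unit disk $\D$ with $0<|f|<1$, and $\hat f(n)$ for the $n^{\rm th}$ Taylor coefficient of $f$. Krzy\.z \cite{krz} conjectured that
\begin{equation}\label{krz}
|\hat f(n)|\le 2/e,\qquad f\in\Omega,\ n\ge1 .
\end{equation}
Agler and McCarthy \cite{am} derived this from two hypotheses: an entropy inequality for polynomials, and the assumption that $-\log f$ has full degree when $f$ is extremal. Both have now been proved \cite{lz,zh}.

Equality in \eqref{krz} forces $|f(0)|=1/e$. We ask what replaces $2/e$ at the other values of $|f(0)|$. For $t>0$, put
\[
K_n(t)=\max\{|\hat f(n)|:\ f\in\Omega,\ |f(0)|=e^{-t}\},\qquad
E_t(z)=\exp\Big(-t\,\frac{1+z}{1-z}\Big).
\]
The Schwarz lemma gives $K_1(t)=2te^{-t}$, and $E_t(z^n)$ shows that $K_n\ge K_1$. Our first theorem says when this function is extremal.

\begin{theorem}\label{thm1}
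For each $n\ge2$ there is a number $t_n\in[1,\infty)$ such that
\[
K_n(t)=2te^{-t}\quad\text{if and only if}\quad t\le t_n .
\]
For $t<t_n$, the only extremals are $\omega_1E_t(\omega_2z^n)$ with $|\omega_1|=|\omega_2|=1$. As $n\to\infty$,
\begin{equation}\label{tn}
t_n=1+\frac{3+o(1)}{(4\pi^2n)^{1/3}} .
\end{equation}
\end{theorem}

The second theorem covers the remaining values of $t$. Define
\[
A(\sigma)=\frac4\pi\arcsin\sqrt{\frac{\sigma}{2n}},\qquad
\Delta_n(t)=\min_{0\le\sigma\le t-1}\big[(t-1-\sigma)^2+A(\sigma)\big].
\]

\begin{theorem}\label{thm2}
As $n\to\infty$, uniformly for $1<t\le2n$,
\[
\frac2e-K_n(t)=\frac{1+o(1)}{e}\,\Delta_n(t).
\]
For $t\ge2n$, we have $K_n(t)=|\hat E_t(n)|$.
\end{theorem}

\begin{cor}\label{cor}
If $f\in\Omega$ and $|f(0)|\ge1/e$, then
\[
|\hat f(n)|\le2|f(0)|\log\frac1{|f(0)|}\quad\text{for all } n\ge1,
\]
and $1/e$ cannot be lowered. Indeed, for fixed $t>1$ and fixed $0<\beta\le\pi/2$,
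\[
K_n(t)=\frac2e-\frac{2+o(1)}{\pi e}\sqrt{\frac{2(t-1)}n},\qquad
K_n(2n\sin^2\beta)\to\frac2e\Big(1-\frac{2\beta}\pi\Big).
\]
\end{cor}

The two terms in $\Delta_n$ come from dividing the Herglotz measure of $-\log f$ into two parts. Mass $\sigma$ goes into one heavy atom, which makes an arc of the circle useless, and the rest imitates $E_{t-\sigma}(z^n)$ off that arc. We do not find $t_n$ exactly, nor the exact value of $K_n(t)$ for $t_n<t<2n$.

Section~\ref{hist} describes earlier work and what we take from it. In Section~\ref{var} we reduce the problem to a special class of functions, which is studied in Sections~\ref{cells} and~\ref{model}. Matching bounds for $K_n(t)$ are obtained in Sections~\ref{upper} and~\ref{lower}, and the theorems are deduced in Section~\ref{proofs}.

\section{History of the problem}\label{hist}

Hummel, Scheinberg and Zalcman \cite{hsz} showed that the extremals for \eqref{krz} are singular inner functions with at most $n$ atoms. Much of the later work is surveyed in \cite{msuv}. J.~Lei and T.~Zhang \cite{lz} proved the entropy conjecture of \cite{am}. Zhang \cite{zh} then proved the full degree condition, and with it \eqref{krz}. He also reports a different proof announced by Mira.

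With $t$ prescribed, it is elementary that $K_2(t)=2te^{-t}\max(1,t-1)$, so $t_2=2$. Prokhorov and Szynal \cite{ps} computed $K_3(t)$. Their result gives $t_3\approx1.65$, where the main terms of \eqref{tn} give $1.61$. Peretz \cite{per} showed that, for each $n$, the function $E_t(z^n)$ is extremal when $t$ is small enough, and $E_t(z)$ is extremal when $t$ is large enough. The last sentence of Theorem~\ref{thm2} is a result of that kind, included for completeness.

Our method builds on \cite{zh}. The function $Q$, the identities \eqref{idA} and \eqref{idB}, and the argument for Proposition~\ref{reduce}(2) are Zhang's. We give proofs because we need them in greater generality. The curve of Section~\ref{cells}, which he uses, also occurs in Biane's work on free convolution \cite{bia}. We quote one lemma of Zhang without proof (Lemma~\ref{zhang}), so this is not an independent proof of \eqref{krz}.

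The range $t\le1$ follows quickly from \eqref{krz}, by Lemma~\ref{mono}. Our main work concerns $t>1$. It requires a variation that preserves $t$, a one-parameter family of comparison functions, and a sharp estimate of the cost of heavy atoms.

\section{Preliminaries}\label{prelim}

Every $f\in\Omega$ with $|f(0)|=e^{-t}$ is $e^{-g}$, where
\[
g(\zeta)=ia+\int_\T\frac{\tau+\zeta}{\tau-\zeta}\,d\mu(\tau),
\]
$a$ is real, and $\mu$ is a positive measure of mass $t$.

\begin{lemma}\label{mono}
The function $e^tK_n(t)-2t$ is continuous, non-negative and non-decreasing. If it vanishes at some $t'>t$, then every extremal for $K_n(t)$ has the form $\omega_1E_t(\omega_2\zeta^n)$.
\end{lemma}
\bp
Continuity follows by rescaling $\mu$. Let $f$ be extremal for $K_n(t)$, let $s=t'-t>0$, and put $f_1=f\cdot E_s(\omega\zeta^n)$. Then
\[
\hat f_1(n)=e^{-s}\big(\hat f(n)-2s\omega f(0)\big).
\]
A suitable unimodular $\omega$ gives $e^{t'}K_n(t')\ge e^tK_n(t)+2s$.

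If $e^{t'}K_n(t')=2t'$, then $f_1$ is extremal. Normalize it so that $\hat f_1(n)>0$, and let $\mu_1$ be its measure. Moving $\mu_1$ towards $t'\delta_\tau$ shows that $\mu_1$ is carried by the minimum points of
\[
P(\tau)=\Re\Big(\hat f_1(n)+2\sum_{k=1}^n\hat f_1(n-k)\bar\tau^k\Big).
\]
But $\mu_1$ charges all $n$ solutions of $\omega\tau^n=1$, so $P-\min P$ is a positive multiple of $|1-\omega\tau^n|^2$. Hence $\mu_1$ lives on these points, and $\hat f_1(k)=0$ for $0<k<n$. The moments of $\mu_1$ of these orders therefore vanish, and its $n$ masses are equal.
\ep

Fix $n$ and let $L=2\pi n$. Write $\la u\ra$ for the mean of a periodic function on $\R$. Suppose that $\mu$ has masses $w_1,\dots,w_m>0$ at the distinct points $e^{ix_\ell/n}$. With $\zeta=e^{iz/n}$, define
\[
Q(z)=z-ig(\zeta)=z+a+\sum_{\ell=1}^mw_\ell\cot\frac{z-x_\ell}{2n}.
\]
We call $t=\sum w_\ell$ the {\em mass} of $Q$. Note that $Q(z)-z\to a-it$ as $\Im z\to+\infty$. For $k\ge1$,
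\[
c_k:=\la e^{-ikQ/n}\ra
\]
is the $k^{\rm th}$ Taylor coefficient of $e^{-kg/n}$, and it may be computed on any horizontal line in the upper half-plane. In particular $c_n=\hat f(n)$.

Let $x_j$ run over all the poles of $Q$ on $\R$, and let $\lambda_j$ be the residues, so $\lambda_\ell=2nw_\ell$. Then
\begin{equation}\label{diff}
\frac{Q(z)-Q(z')}{z-z'}=1-\sum_j\frac{\lambda_j}{(z-x_j)(z'-x_j)},
\end{equation}
and $Q'=1-V$, where
\[
V(z)=\sum_j\frac{\lambda_j}{(z-x_j)^2}=\sum_{\ell=1}^m\frac{w_\ell}{2n}\csc^2\frac{z-x_\ell}{2n}.
\]
On each gap between consecutive poles, $V''>0$. Call a gap {\em blocked} if $V>1$ throughout it. Call $Q$ {\em simple} if no gap is blocked (we allow $Q=z+a$), and {\em almost simple} if at most one gap per period is blocked.

\section{The second variation}\label{var}

As a function of $\zeta$, $Q'$ is rational of degree $2m$, real on $\T$, and equal to $1$ at $0$ and $\infty$. It has two zeros in each unblocked gap, counting multiplicity. So its number of zeros in $\D$ equals the number of blocked gaps per period.

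\begin{lemma}\label{second}
Let $p(\zeta)$ be rational, with $p(\infty)=0$ and all its poles in $\D$, and suppose $pQ'$ is holomorphic in $\D$. Put
\[
p^*(\zeta)=\overline{p(1/\bar\zeta)},\qquad b_1=p+p^*,\qquad b_2=i(p-p^*).
\]
There are two smooth variations of $(a,w_\ell,x_\ell)$, along each of which $t$ is affine, such that $\dot Q_\nu=b_\nu Q'$ for $\nu=1,2$, and the two second derivatives of each $c_k$ add up to zero.
\end{lemma}
\bp
Regard $b=b_\nu$ as a function of $z$; it is real on $\R$. Replace $x_\ell$ by $x_\ell-\vare b(x_\ell)$ and $w_\ell$ by $w_\ell(1-\vare b'(x_\ell))$. Then $\dot Q$ and $bQ'$ are rational in $\zeta$ with the same principal parts. They differ by a real constant, which we remove by letting $a$ be affine in $\vare$.

The principal part of $\ddot Q$ at $x_\ell$ is
\[
\frac{2\lambda_\ell\, b(x_\ell)^2}{(z-x_\ell)^3}+\frac{2\lambda_\ell\, b(x_\ell)b'(x_\ell)}{(z-x_\ell)^2},
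\]
which is also that of $(b^2Q')'$. Let $v=b_1^2+b_2^2=4pp^*$. The function $vQ'$ has no poles off $\T$, and both $(vQ')'$ and $\ddot Q_\nu$ vanish at $\zeta=0$. Thus $\ddot Q_1+\ddot Q_2=(vQ')'$. For $u(q)=e^{-ikq/n}$, the second derivatives of $u(Q)$ therefore add up to
\[
u''(Q)\,vQ'^2+u'(Q)(vQ')'=\big(u'(Q)\,vQ'\big)',
\]
which has mean zero on horizontal lines in the upper half-plane.
\ep

\begin{prop}\label{reduce}
\begin{enumerate}
\item $K_n(t)$ is the supremum of $-\la\cos Q\ra$ over almost simple $Q$ of mass $t$.
\item Let $u$ be real, continuous and $L$-periodic, and let $\gamma>0$. A constant that bounds $\la u(Q)\ra-\gamma t$ above for all simple $Q$ does so for all $Q$.
\end{enumerate}
\end{prop}
\bp
1. Maximize $-\Re c_n+\vare|c_1|^2$ over $a$ and over measures of mass $t$ with at most $N$ atoms. Suppose the maximizer is not almost simple. Then $Q'$ has two zeros $\alpha_1,\alpha_2$ in $\D\setminus\{0\}$, counting multiplicity. Apply Lemma~\ref{second} with
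\[
p=\frac{\zeta}{(\zeta-\alpha_1)(\zeta-\alpha_2)}.
\]
Both $b_\nu$ vanish at $\zeta=0$, so both variations preserve $t$. Also $b_1=(1+1/(\alpha_1\alpha_2))\zeta+O(\zeta^2)$, so $\dot c_1\ne0$ along the first one. The second derivatives of our functional thus have a positive sum, which is impossible. Now let $\vare\to0$ and $N\to\infty$, and use the weak-* density of atomic measures.

2. By uniform approximation we may take $u$ to be a trigonometric polynomial. Maximize $\la u(Q)\ra-\gamma t+\vare e^{-t}$ over $a$ and over all measures with at most $N$ atoms. The maximum exists since $\gamma>0$. If $Q'$ had a zero $\alpha\in\D$, the choice $p=1/(\zeta-\alpha)$ would give $\dot t_1^2+\dot t_2^2=|\alpha|^{-2}$, and the second derivatives would again have a positive sum. So the maximizer is simple. Let $\vare\to0$.
\ep

\section{Cells}\label{cells}

In this section and the next, $V\le1$ somewhere on $\R$. The letters $c,C$ denote positive constants, which are absolute unless a dependence is indicated.

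\subsection{The definition of cells}

A {\em cell} is a component $J=(x_-,x_+)$ of $\{x\in\R:V(x)>1\}$, poles included. Let $\lambda_J$ be the sum of the residues in $J$, and call $h=\lambda_J/|J|$ the {\em height} of $J$. For $x$ in a cell, define $Y(x)>0$ by
\[
\sum_j\frac{\lambda_j}{(x-x_j)^2+Y(x)^2}=1,
\]
and put $Y=0$ elsewhere. By the implicit function theorem $Y^2$ is real analytic on the closure of each cell, so $Y$ is absolutely continuous. By \eqref{diff}, $\Im Q>0$ above the graph of $Y$, $\Im Q<0$ between the graph and $\R$, and
\[
\chi(x):=Q(x+iY(x))
\]
is real. Let $z,z'$ be the points of the graph over $x\neq x'$. The real part of \eqref{diff}, taken at $z$ and $\overline{z'}$, gives
\begin{equation}\label{incr}
\frac{(\chi(x)-\chi(x'))(x-x')}{|z-\overline{z'}|^2}\ \ge\ \frac12\sum_j\lambda_j\Big|\frac1{z-x_j}-\frac1{z'-x_j}\Big|^2 .
\end{equation}
So $\chi$ is an increasing homeomorphism, with $\chi(x+L)=\chi(x)+L$. We write $I=(q_-,q_+)=\chi(J)$ and $\eta=Y\circ\chi^{-1}$.

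The function $\psi(w)=\sqrt{(w-q_-)/(q_+-w)}$ maps $\C\setminus(\R\setminus I)$ onto the right half-plane. For bounded continuous $u$, let $H_Iu$ be the bounded harmonic function on this slit plane that equals $u$ on both sides of the slits. For $q\in I$,
\begin{equation}\label{poisson}
H_Iu(q)=\frac1\pi\int_{\R\setminus I}\sqrt{\frac{(q-q_-)(q_+-q)}{(y-q_-)(y-q_+)}}\ \frac{u(y)\,dy}{|y-q|}.
\end{equation}

\subsection{Integral identities}

Let $\Phi$ be bounded and holomorphic in the lower half-plane, and continuous up to $\R$ except at finitely many points. Cauchy's theorem for $\Phi\circ Q$, on the region between $J$ and the graph, gives
\begin{equation}\label{cauchy}
\int_J\Re\Phi(Q)\,dx=\int_J\Re\Phi(\chi)\,dx-\int_J\Im\Phi(\chi)\,Y'\,dx .
\end{equation}
Integrating $Q$ around the curve formed by the graphs of $\pm Y$ over $J$ gives
\begin{equation}\label{mass}
\int_I\eta\,dq=\pi\lambda_J,\qquad\text{and hence}\qquad\la\eta\ra=t .
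\end{equation}

\begin{lemma}\label{global}
For continuous $L$-periodic $u$,
\begin{equation}\label{idA}
2\la u(\chi)\ra=\la u\ra+\la u(Q)\ra .
\end{equation}
Moreover, as $r\uparrow1$, the functions
\[
\eta_r(q):=t+\frac n2\Big\la\log\Big(r+\frac1r-2\cos\frac{q-Q}n\Big)\Big\ra
\]
decrease uniformly to $\eta(q)$.
\end{lemma}
\bp
For $k\ge1$, moving the contour up from the graph shows that
\[
\la e^{ik\chi/n}(1+iY')\ra=0,\qquad\la e^{-ik\chi/n}(1+iY')\ra=c_k .
\]
Adding the conjugate of the first equation to the second gives $c_k=2\la e^{-ik\chi/n}\ra$, which proves \eqref{idA}. Subtracting it and integrating by parts gives $c_k=-\frac{2k}n\la\eta(q)e^{-ikq/n}\ra$. With \eqref{mass}, this shows that $\eta_r+\frac n2\log r$ is the Abel mean of $\eta$.
\ep

\begin{lemma}\label{local}
For a cell $J$ and a bounded Borel function $u$ on $I$,
\begin{equation}\label{density}
\int_Ju(\chi)\,dx=\frac12\int_{J\cap Q^{-1}(I)}u(Q)\,dx+\int_Iu\rho\,dq,
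\end{equation}
where
\[
\rho(q)=\frac12+\frac1{2\pi}\int_{\R\setminus I}\frac{\eta(y)\,dy}{(q-y)^2}.
\]
If $J$ contains just one pole, then $Q(J)$ misses $I$, and for bounded continuous $u$ on $\R$ and $q\in I$,
\begin{align}
\int_Ju(Q)\,dx&=\int_J(H_Iu)(\chi)\,dx,\label{idB}\\
\pi\eta(q)&=\int_J\log\left|\frac{\psi(\chi)+\psi(q)}{\psi(\chi)-\psi(q)}\right|dx.\label{green}
\end{align}
\end{lemma}
\bp
It suffices to prove \eqref{density} for real $u\in C_c^\infty(I)$. Applied to the periodization of $u$, \eqref{idA} reads
\[
2\int_Ju(\chi)=\int_I u+\int_\R u(Q).
\]
Off the cells, $Q=\chi\notin I$. For a cell $J'\ne J$, use \eqref{cauchy} with $\Phi(w)=\frac i\pi\int\frac{u(q)}{q-w}dq$ and integrate by parts, to get
\[
\int_{J'}u(Q)\,dx=\frac1\pi\int_Iu(q)\int_{\chi(J')}\frac{\eta(y)\,dy}{(q-y)^2}\,dq .
\]
Summing over $J'$ proves \eqref{density}.

If there is one pole, then along $J$ the function $Q$ decreases from $q_-$ to $-\infty$, and then from $+\infty$ to $q_+$. Taking $\Phi=e^{-y\psi}$ in \eqref{cauchy} gives
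\[
\int_J\cos(y|\psi(Q)|)\,dx=\int_Je^{-y\psi(\chi)}dx,\qquad y\ge0.
\]
By uniqueness of Fourier transforms, the symmetrized distribution of $|\psi(Q)|$ is the integral over $J$ of the half-plane Poisson kernels at the points $\psi(\chi(x))$. This is \eqref{idB}.

For \eqref{green}, take $\Phi=\log\frac{\psi+\psi(q)}{\psi-\psi(q)}$. Its logarithmic singularity does not affect \eqref{cauchy}. Its real part vanishes on $\R\setminus I$, and its imaginary part is $\pi$ on $(q_-,q)$ and $0$ on $(q,q_+)$.
\ep

\subsection{Estimates for a single cell}

\begin{lemma}\label{geom}
Let $J$ be a cell of height $h$ with at most two poles, and let $U(x)=1-\sum_{x_j\notin J}\lambda_j(x-x_j)^{-2}$.
\begin{enumerate}
\item $\lambda_J\le4n^2\sin^2(|J|/4n)$. In particular $h\le|J|/4$.
\item $0<U\le216h/|J|$ on $J$, and $h/2\le|I|\le648h$.
\item For integers $k\ne0$, both $|\int_Je^{ikQ}dx|$ and $|\int_Je^{ik\chi}dx|$ are at most $Ch^{-1/3}|J|$.
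\item If $J$ has one pole, then $\rho\ge c|J|/|I|$ on $I$, and $\eta\ge c|J|$ at points of $I$ at distance at least $|I|/8$ from its ends.
\end{enumerate}
\end{lemma}
\bp
1. Average the equations $V(x_\pm)=1$, keep only the cosecant terms from poles in $J$, and use the convexity of $\csc^2$ on $(0,\pi)$.

2. Let $V_J=\sum_{x_j\in J}\lambda_j(x-x_j)^{-2}$. The function $U$ is concave, equals $V_J$ at $x_\pm$, and is less than $V_J$ on $J$. Some $x_*\in J$ is at distance at least $|J|/6$ from the poles and the ends. Hence $0<U\le6U(x_*)\le216h/|J|$, and
\begin{align*}
|I|&=\int_JU+\sum_{x_j\in J}\Big(\frac{\lambda_j}{x_+-x_j}+\frac{\lambda_j}{x_j-x_-}\Big)\\
&\le|J|\big(\max_J U+U(x_+)+U(x_-)\big)\le648h.
\end{align*}
Next take $x'=x_\pm$ in \eqref{incr}, and keep only the poles in $J$. Since $|z-x_\pm|/|z-x_j|\ge|x-x_\pm|/|J|$, we get
\begin{equation}\label{edge}
|\chi(x)-q_\pm|\ge\frac h2\Big(\frac{|x-x_\pm|}{|J|}\Big)^3,\qquad x\in J.
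\end{equation}
In particular $|I|\ge h/2$.

3. On $J$ we have $|Q'''|\ge6h/|J|^3$. Van der Corput's lemma \cite[Ch.~VIII]{st} bounds the integral of $e^{ikQ}$ over any pole-free subinterval by $Ch^{-1/3}|J|$. This handles $\int_Je^{ikQ}$. It also handles the first term on the right of \eqref{density}, because $J\cap Q^{-1}(I)$ is empty or an interval between the two poles.

Since $\rho$ is convex, $I$ splits into a part where $\rho$ decreases and a part where it increases. Comparing each part with its translate by $\pi/|k|$ bounds $|\int_Ie^{ikq}\rho|$ by the sum of the integrals of $\rho$ over the points of $I$ within $\pi$ of each end. By \eqref{density} and \eqref{edge}, this is at most $Ch^{-1/3}|J|$.

4. By \eqref{edge} and part 2, $\chi$ sends the middle third of $J$ to points at distance at least $c|I|$ from $q_\pm$. The bound for $\eta$ now follows from \eqref{green}. By \eqref{density}, one of these points $q'$ has $\rho(q')\ge|J|/(3|I|)$. For $q\in I$ and $y\notin I$ we have $|q-y|\le C|q'-y|$, so $\rho(q)\ge c\rho(q')$.
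\ep

\section{Comparison with $E_s(\zeta^n)$}\label{model}

Let $1\le s\le3/2$ and $\kappa=K_1'(s)=2(1-s)e^{-s}$, so $-1<\kappa\le0$. The function $E_s(\zeta^n)$ corresponds to
\[
Q_s(z)=z+s\cot(z/2),\qquad Q_s'(z)=1-\frac{s}{1-\cos z}.
\]
Modulo $2\pi$ it has one cell $(-x_0,x_0)$, where $\cos x_0=1-s$. The image of this cell is $I_s=(-R,R)$, where $R=x_0+\sin x_0<3$.

By the argument principle, $Q_s$ maps the region above its graph conformally onto the upper half-plane, and the region between this cell and the graph onto the lower half-plane. Call the inverse maps $z_+$ and $z_-$. They extend continuously to $\R$ and agree on $I_s$. Put
\[
B(z)=e^{-s}\big(\sin z-(1-s)z\big),
\]
and define $2\pi$-periodic functions on $\R$ by
\[
Z_s=\Im B(z_+),\qquad F_s=Z_s-\cos,\qquad G_s=2F_s+\cos=F_s+Z_s .
\]
They depend continuously on $s$ in the uniform norm.

The function $Z_s$ vanishes off $I_s+2\pi\mathbb Z$. On $I_s$, write $z_+=x+iy$. Then $\cos x=\cosh y-s\sinh y/y$, so
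\[
e^sZ_s=\cos x\sinh y-(1-s)y=\sum_{k\ge1}\frac{4^ky^{2k+1}}{(2k+1)!}\Big(1-\frac s{k+1}\Big)\ge0 .
\]
For a cell $J$ of an arbitrary $Q$, define
\[
D_s(J)=\int_J\big[G_s(\chi)-F_s(Q)\big]dx+\frac{\pi\kappa}2\lambda_J .
\]
By \eqref{idA},
\begin{equation}\label{exact}
-\la\cos Q\ra=\la G_s\ra-2\la G_s(\chi)-F_s(Q)\ra .
\end{equation}
Off the cells the last integrand is $Z_s(Q)\ge0$. Summing over the cells in one period, we obtain
\begin{equation}\label{basic}
-\la\cos Q\ra\le\la G_s\ra+\kappa t-\frac2L\sum_JD_s(J).
\end{equation}

\begin{lemma}\label{onebump}
If $I$ meets at most one of the intervals $I_s+2\pi j$, then $D_s(J)\ge0$. Also $\la G_s\ra=K_1(s)-\kappa s=2s^2e^{-s}$, and $H_{I_1}F_1=G_1$ on $I_1$.
\end{lemma}
\bp
In the lower half-plane, let
\[
\Phi(w)=-iB(z_-(w))+i\,\overline{B(z_+(\bar w))}+\frac{i\kappa}2w-\cos w .
\]
As $\Im w\to+\infty$ we have $z_+(w)=w+is+O(e^{-\Im w})$, so $-iB(z_+(w))=\cos w+i\kappa w/2+O(1)$. Hence $\Phi$ is bounded. On $\R$,
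\[
\Re\Phi=F_s+Z_s1_{I_s},\qquad\Im\Phi=N+\kappa q/2,
\]
where $N=\Re[B(z_+)-B(z_-)]$ vanishes on $I_s$.

For $R<|q|<2\pi-R$, both $z_\pm(q)$ are real, and $\cos z_+\le1-s\le\cos z_-$. Since $B'/Q_s'=e^{-s}(\cos z-1)$, we have there
\[
N'=e^{-s}(\cos z_+-\cos z_-)\le0 .
\]
After a translation by a multiple of $2\pi$, we may assume $I\subset(R-2\pi,2\pi-R)$. Then $\Re\Phi=G_s$ on $I$, and \eqref{cauchy} and \eqref{mass} give
\[
D_s(J)=\int_J(Z_s1_{I_s})(Q)\,dx-\int_I\eta\,dN\ \ge\ 0 .
\]
When $Q=Q_s$, both terms vanish and \eqref{basic} is an equality. This gives $\la G_s\ra$. When $s=1$, $\Phi$ is real on $I_1$ and extends across it by reflection, so $\Re\Phi=H_{I_1}F_1$.
\ep

The following is part of \cite[Lemma 1.11]{zh}.

\begin{lemma}[Zhang]\label{zhang}
There is a real continuous $2\pi$-periodic function $F$ of mean $1/e$ such that $G=2F+\cos$ satisfies $G\ge F$ on $\R$, and $G\ge H_IF$ on $I$ for every bounded open interval $I$.
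\end{lemma}

This $F$ is our $F_1$. To see it, use \eqref{exact}, with $F,G$ in place of $F_s,G_s$, and \eqref{idB}, both for $Q=Q_1$. Since $-\la\cos Q_1\ra=2/e=\la G\ra$, we must have
\begin{equation}\label{fixed}
F=-\cos\ \text{ off } I_1+2\pi\mathbb Z,\qquad 2F+\cos=H_{I_1}F\ \text{ on } I_1 .
\end{equation}
The function $F_1$ satisfies the same equations, so $2\|F-F_1\|_\infty\le\|F-F_1\|_\infty$. Equations \eqref{fixed} also give $\max F\le\max\{1,(1+\max F)/2\}$, so $F_1\le1$.

\begin{lemma}\label{short}
For every $\Lambda$ there is $\delta>0$, independent of $n$, such that $D_s(J)\ge0$ whenever $1\le s\le1+\delta$ and $J$ has one pole and height at most $\Lambda$.
\end{lemma}
\bp
By Lemma~\ref{onebump} we may assume that $I\supset[3,2\pi-3]$. Also $|I|\le648\Lambda$. For $|q-\pi|\le1/10$, the kernel in \eqref{poisson} is then at least $c_\Lambda$ on $(q_+,q_++2\pi)$. As $1-F_1$ is non-negative with mean $1-1/e$, we get $H_IF_1(q)\le1-c_\Lambda$.

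But $G_1=-\cos$ near $\pi$. So $G_1-H_IF_1$, which is non-negative on $I$ by Lemma~\ref{zhang}, is at least $c_\Lambda$ on an interval of length $c_\Lambda$. By Lemmas~\ref{local} and~\ref{geom}(4),
\[
D_1(J)=\int_I(G_1-H_IF_1)\rho\,dq\ge c_\Lambda|J| .
\]
Finally,
\[
|D_s(J)-D_1(J)|\le\big(3\|Z_s-Z_1\|_\infty+\pi|\kappa|\Lambda/2\big)|J|,
\]
and the factor in parentheses tends to $0$ as $s\to1$.
\ep

\begin{lemma}\label{tall}
For every $\vare>0$ there is $\Lambda\geq 1$ such that, if $J$ has at most two poles and height greater than $\Lambda$, then for $1\le s\le3/2$,
\[
D_s(J)\ge\frac{1-\vare}e|J|+\frac{\pi\kappa}2\lambda_J .
\]
\end{lemma}
\bp
Approximate $F_s$ and $G_s$ by their Fej\'er means, uniformly in $s$, and apply Lemma~\ref{geom}(3). The mean of $G_s-F_s$ is $s^2e^{-s}\ge1/e$.
\ep

\section{The upper bound}\label{upper}

For $0<\delta\le1/2$, let
\[
k_\delta(r)=\min_{1\le s\le1+\delta}\big[K_1(s)+K_1'(s)(r-s)\big].
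\]
This concave function equals $2/e$ for $r\le1$, equals $K_1$ on $[1,1+\delta]$, and is affine after that.

\begin{prop}\label{up}
For every $\vare\in(0,1/2)$ there is $\delta\in(0,\vare]$ such that, for all $n\ge1$ and $0<t\le2n$,
\[
K_n(t)\le\max_{0\le\sigma\le t}\Big[k_\delta(t-\sigma)-\frac{1-\vare}eA(\sigma)\Big].
\]
\end{prop}
\bp
It is enough to prove this for small $\vare$, with $1-C\vare$ in place of $1-\vare$. By Proposition~\ref{reduce}(1), we must bound $-\la\cos Q\ra$ for an almost simple $Q$ of mass $t$. Such a $Q$ has an unblocked gap; when $m=1$ this is because $t\le2n$. Every cell has one pole, except for at most one cell per period, which has two.

Take $\Lambda$ from Lemma~\ref{tall}. Call a cell {\em tall} if its height exceeds $\Lambda$, and {\em short} otherwise. Let $X$ be the total length of the tall cells in a period, and $2n\sigma$ the sum of their residues. Since $\sin^2$ is superadditive on $[0,\pi/2]$, Lemma~\ref{geom}(1) gives $\sigma\le2n\sin^2(X/4n)$. Thus
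\begin{equation}\label{iso}
2X/L\ge A(\sigma),\qquad n\sigma\le X^2/8 .
\end{equation}
Let $\Lambda'=\Lambda/\vare^3$. Below, $1\le s\le1+\delta$, where $\delta$ is small in terms of $\vare$ alone.

\medskip
{\em Case 1: $X>\Lambda'$.} We first show that every short cell has length at most $C\vare X$. Let $J$ be a longest short cell, and put $\ell=|J|$. By Lemma~\ref{geom}(2), $0<U\le C\Lambda/\ell$ on $J$. Taking a second difference, we find $x$ in the middle third of $J$ with $|U''(x)|\le C\Lambda/\ell^3$.

If $x_j$ and $y$ lie in another short cell $J'$, then $\ell/3\le|x-y|\le4|x-x_j|$. So the short cells other than $J$ contribute at most
\[
16\Lambda\int_{|y-x|\ge\ell/3}\frac{dy}{(x-y)^2}=\frac{96\Lambda}\ell
\]
to $1-U(x)$. Hence either $\ell\le C\Lambda$, or the contribution $W(x)$ of the tall cells is at least $1/2$. In the second case, the Cauchy--Schwarz inequality and $(\csc^2)''\ge2\csc^4$ give
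\[
\tfrac14\le W(x)^2\le n\sigma W''(x)\le n\sigma|U''(x)|\le CX^2\Lambda/\ell^3 .
\]
Either way, $\ell\le C\vare X$.

If $\delta\Lambda\le1$, a short cell with two poles therefore has $D_s\ge-C\vare X$. The other short cells have $D_s\ge0$ by Lemma~\ref{short}. Using Lemma~\ref{tall} for the tall cells, \eqref{basic} becomes
\[
-\la\cos Q\ra\le K_1(s)+\kappa(t-\sigma-s)-\frac{1-C\vare}e\,\frac{2X}L .
\]
Now apply \eqref{iso} and minimize over $s$.

\medskip
{\em Case 2: $X\le\Lambda'$.} We show that $-\la\cos Q\ra\le k_\delta(t)$. No error is allowed here, so the cell with two poles needs a different treatment.

By Lemma~\ref{geom}, every cell has height at most $\Lambda'$, and $\eta$ has a zero in every closed interval of length $\ell_0=648\Lambda'$. Let $\phi(q)$ be the largest zero of $\eta$ not exceeding $q$.

Let $\tilde Q$ be any simple function, with mass $\tilde t$ and associated function $\tilde\eta$, and let $J$ be one of its cells. If its height is at most $16\ell_0$, then $D_s(J)\ge0$ by Lemma~\ref{short}. Otherwise $2D_s(J)\ge-\pi|\kappa|\lambda_J$ by Lemma~\ref{tall}, and $|I|>8\ell_0$. For $q$ in the middle half of $I$, the point $\phi(q)$ then lies in $I$ at distance at least $|I|/8$ from its ends. By Lemma~\ref{geom}, for small $\delta$,
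\[
\int_I\tilde\eta(\phi(q))\,dq\ge c|I||J|\ge c\lambda_J/2\ge\pi|\kappa|\lambda_J .
\]
Since $0\le\tilde\eta\le\tilde\eta_r$, \eqref{basic} now gives
\begin{equation}\label{pen}
-\la\cos\tilde Q\ra-\kappa\tilde t-\la\tilde\eta_r\circ\phi\ra\le\la G_s\ra,\qquad 0<r<1.
\end{equation}
By the definition of $\tilde\eta_r$, the left side is $\la u(\tilde Q)\ra-(1+\kappa)\tilde t$, where $u$ is continuous, $L$-periodic and independent of $\tilde Q$. By Proposition~\ref{reduce}(2), \eqref{pen} therefore holds for $Q$ as well. Let $r\uparrow1$. Since $\eta\circ\phi=0$, we get
\[
-\la\cos Q\ra\le K_1(s)+\kappa(t-s),
\]
and we minimize over $s$.
\ep

\section{The lower bound}\label{lower}

\begin{prop}\label{low}
As $n\to\infty$, uniformly for $1\le s\le3$ and $n^{-1/2}\le\sigma\le2n$,
\[
K_n(s+\sigma)\ge K_1(s)-\frac{1+o(1)}eA(\sigma).
\]
\end{prop}
\bp
Write $\sigma=2n\sin^2\beta$ with $0<\beta\le\pi/2$, so that $n\beta\ge cn^{1/4}$. Fix a small $\vare>0$; the $O$-constants below may depend on it. Since $K_1\le2/e$ and $1/n=o(\beta)$, it suffices to show that
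\begin{equation}\label{goal}
K_n(s+\sigma)\ge K_1(s)(1-2\beta/\pi)-C\vare\beta-O(1/n).
\end{equation}
This is trivial unless $2\beta(1+2\vare)<\pi$, which we assume.

For $\zeta=e^{i\theta}$, $0<\theta<2\pi$, we have $\zeta^{-n}E_\sigma(\zeta)=e^{-iq(\theta)}$, where
\[
q(\theta)=n\theta+\sigma\cot\frac\theta2,\qquad q'(\theta)=n\Big(1-\frac{\sin^2\beta}{\sin^2(\theta/2)}\Big).
\]
Let $S_y=[2\beta(1+y),2\pi-2\beta(1+y)]$. Choose a smooth function $0\le\xi\le1$, supported in $S_\vare$ and equal to $1$ on $S_{2\vare}$, with $\xi^{(j)}=O(\beta^{-j})$. On $S_\vare$ we have $q'\ge c_\vare n$, and $q^{(j)}=O(n\beta^{1-j})$ for $j\ge1$.

For $k\ge1$ let $u_k=\xi e^{ikq}$. Twelve integrations by parts give
\[
\hat u_k(-l)=O\big((\beta(kn+l))^{-12}\big),\qquad l\ge0 .
\]
So the functions $v_k=\sum_{l\ge0}\hat u_k(-l)e^{-il\theta}$ satisfy $\sum_k\|v_k\|_\infty=O(n^{-2})$. Put $r=1-n^{-2}$ and
\[
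g=1+2\sum_{k\ge1}r^k(u_k-v_k+\bar v_k).
\]
Then $g$ is in the disk algebra, and $g(0)=1+O(n^{-2})$. On $\T$ it differs from
\[
1-\xi+\xi\,\frac{1+re^{iq}}{1-re^{iq}}
\]
by a purely imaginary function of size $O(n^{-2})$. In particular $\Re g\ge0$. With $s'=s/\Re g(0)$, the function $f=E_\sigma e^{-s'g}$ is in $\Omega$, and $|f(0)|=e^{-s-\sigma}$.

We integrate $\zeta^{-n}f$ over three sets. On $S_{2\vare}$ it equals $e^{-iq}E_{s'}(re^{iq})+O(n^{-2})$. The main term is a bounded periodic function of $q$, with mean $-rK_1(s')$. Since $q'\ge c_\vare n$ and $q'$ is monotone on each half of $S_{2\vare}$, replacing this term by its mean changes the integral by $O(1/n)$.

Off $S_{-\vare}$, the integrand is $e^{-s'}e^{-iq}+O(n^{-2})$ and $q'\le-c_\vare n$, so the integral is $O(1/n)$ for the same reason. The rest of the circle has length $12\vare\beta$. This proves \eqref{goal}.
\ep

\section{The proofs of Theorems \ref{thm1} and \ref{thm2}}\label{proofs}

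Write $t=1+\tau$, and put
\[
d(r)=2-eK_1(1+r),\qquad d_\delta(r)=2-ek_\delta(1+r).
\]
Since $d'(r)=2re^{-r}$, we have $e^{-r}r^2\le d(r)\le r^2$ for $r\ge0$. In Proposition~\ref{up} nothing is gained by taking $\sigma>\tau$, so for $1\le t\le2n$,
\begin{equation}\label{def}
2-eK_n(t)\ge\min_{0\le\sigma\le\tau}\big[d_\delta(\tau-\sigma)+(1-\vare)A(\sigma)\big].
\end{equation}

\noindent{\sc Proof of Theorem \ref{thm2}:}
Let $r=\tau-\sigma$ in \eqref{def}. If $r\le\delta$, then $d_\delta(r)\ge(1-\vare)r^2$. If $r>\delta$, convexity gives $d_\delta(r)\ge r\,d(\delta)/\delta$. For $n$ large in terms of $\delta$, this exceeds $A(\tau)-A(\sigma)$, which is at most $C\sqrt{r/n}$. In both cases the bracket in \eqref{def} is at least $(1-\vare)\Delta_n(t)$.

For the reverse inequality, let $\sigma$ attain the minimum defining $\Delta_n(t)$. Comparison with the two endpoints gives
\begin{equation}\label{ends}
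(\tau-\sigma)^2\le A(\tau)\le\min\big(2,\,C\sqrt{\tau/n}\big),\qquad c\sqrt{\sigma/n}\le A(\sigma)\le2\tau\sigma .
\end{equation}
If $0<\sigma<n^{-1/2}$, the second estimate gives $\tau\ge cn^{-1/4}$, and then the first gives $\tau\le Cn^{-1/3}$. This is impossible for large $n$. If $\sigma=0$, use $K_n\ge K_1$. If $\sigma\ge n^{-1/2}$, use Proposition~\ref{low} with $s=t-\sigma\le3$. In both cases $2-eK_n(t)\le(1+o(1))\Delta_n(t)$.

Finally, if $t\ge2n$ and $m\ge2$, then $V>t/2n\ge1$ on $\R$, and all $m$ gaps are blocked. By Proposition~\ref{reduce}(1), only $m=1$ need be considered.
\ep

\noindent{\sc Proof of Theorem \ref{thm1}:}
By \eqref{def}, $K_n(1)=2/e$. For $n\ge2$ and large $t$, we have $e^t|\hat E_t(n)|\sim(2t)^n/n!$, which exceeds $2t$. Lemma~\ref{mono} now gives everything except \eqref{tn}.

Let $\tau_n=3(4\pi^2n)^{-1/3}$. The maximum of $\sqrt\sigma\,(2\tau-\sigma)$ on $[0,\tau]$ is $\sqrt{32\tau^3/27}$, so
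\begin{equation}\label{cubic}
\tau^2-(\tau-\sigma)^2\le\Big(\frac\tau{\tau_n}\Big)^{3/2}\,\frac4\pi\sqrt{\frac\sigma{2n}},
\end{equation}
with equality at $\sigma=2\tau/3$.

Take $\tau=(1-\vare)\tau_n$, with $n$ so large that $\tau\le\delta$. For $0\le\sigma\le\tau$,
\[
d(\tau)-d(\tau-\sigma)\le\tau^2-(\tau-\sigma)^2\le(1-\vare)A(\sigma).
\]
So the minimum in \eqref{def} is exactly $d(\tau)$. Thus $K_n(t)=K_1(t)$, and $t_n\ge1+(1-\vare)\tau_n$.

Now take $\tau=(1+\vare)\tau_n$ and $\sigma=2\tau/3$. Equality in \eqref{cubic} gives $\Delta_n(t)\le(1-c_\vare)\tau^2$ for large $n$, while $d(\tau)\sim\tau^2$. By Theorem~\ref{thm2}, $K_n(t)>K_1(t)$, so $t_n<1+(1+\vare)\tau_n$.
\ep

The inequality in Corollary~\ref{cor} is the statement $t_n\ge1$. Its two asymptotic formulas follow from Theorem~\ref{thm2}, since in both regimes \eqref{ends} gives $\Delta_n(t)\sim A(t-1)$.

\end{document}
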